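\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Cat}{\mathsf{G}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Spectral measures on the Heisenberg group]{The optimal modulus of continuity of spectral measures on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

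\begin{abstract}
We prove that every matrix over the complex group ring of the discrete Heisenberg group has spectral mass $O(|\log\eps|^{-2})$ in $(0,\eps]$. This gains a full power of the logarithm over L\"uck's estimate. The same bound holds over the wreath product $\Z\wr\Z$, and in both cases the exponent is optimal. For the standard Cayley graph of the Heisenberg group we obtain an asymptotic formula: the spectral measure of $[-\eps,\eps]$ is $(8\Cat^2/(21\zeta(3))+o(1))|\log\eps|^{-2}$, where $\Cat$ is Catalan's constant.
\end{abstract}

\maketitle

\section{Introduction}

A matrix $A$ over the group ring $\C\Gamma$ of a countable group acts by convolution between powers of $\ell^2(\Gamma)$. Its spectral density function, with the kernel omitted, is
\[
F_A(\eps):=\tr_\Gamma \1_{(0,\eps]}(|A|),\qquad |A|=(A^*A)^{1/2},
\]
where $\tr_\Gamma$ is the von Neumann trace. The decay of $F_A$ at $0$ governs the Novikov--Shubin invariants, the Fuglede--Kadison determinant and the large time behaviour of heat kernels on $\Gamma$-coverings; see \cite{LuckBook} for an account of this theory.

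One has $F_A(\eps)\ll\eps^c$ for some $c=c(A)>0$ when $\Gamma$ is abelian \cite{Lott,LuckZd} or free \cite{Sauer}. Lott and L\"uck \cite{LottLuck} conjectured that such a bound holds over all groups, and this was disproved by Grabowski and Vir\'ag \cite{GV}. Kotowski and Vir\'ag \cite{KV} then found elements over lamplighter groups, and over lattices in Sol, for which $F_A(\eps)$ has order $|\log\eps|^{-2}$. This is the singularity discovered by Dyson \cite{Dyson} in disordered chains.

The general estimate that is available is much weaker. For $\Gamma$ residually finite and $A$ with integer coefficients, L\"uck \cite{Luck94} proved that
\begin{equation}\label{eq:luck}
F_A(\eps)\ll_A|\log\eps|^{-1}.
\end{equation}
His argument also shows that $F_A(\eps)/\eps$ is integrable at $0$, so that $F_A(\eps)=o(|\log\eps|^{-1})$, with no rate. Related logarithmic bounds are due to Craig and Simon \cite{CraigSimon} for ergodic Jacobi matrices, and to Bordenave \cite{Bordenave} for certain operators over indicable groups. Estimates with an exponent larger than $1$, required to be uniform along finite quotients, appear in L\"uck's approach to the approximation of determinants \cite{LuckSurvey}. Grabowski \cite{Grabowski} showed that no such exponent is valid for all groups at once, even without the uniformity. This leaves the following problem.

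\begin{problem}\label{pb}
Given a group $\Gamma$, is there $\delta>0$ such that $F_A(\eps)\ll_A|\log\eps|^{-1-\delta}$ for all matrices $A$ over $\C\Gamma$? If so, what is the best value of $\delta$?
\end{problem}

We know of no finitely generated amenable group, apart from the virtually abelian ones, for which any $\delta>0$ had been obtained. We solve Problem~\ref{pb} for the discrete Heisenberg group
\[
H=\langle x,y,z\mid xyx^{-1}=yz,\ z\text{ central}\rangle
\]
and for the wreath product $\Z\wr\Z$. In both cases the answer is $\delta=1$. For a self-adjoint $f\in\C\Gamma$, we denote by $\mu_f$ the spectral measure $J\mapsto\tr_\Gamma\1_J(f)$.

\begin{theorem}\label{th:1}
Suppose that $\Gamma$ contains $H$ or $\Z\wr\Z$ as a subgroup of finite index, and let $A$ be a matrix over $\C\Gamma$. Then
\begin{equation}\label{eq:main}
F_A(\eps)\ll_A|\log\eps|^{-2}\qquad(0<\eps\le\tfrac12).
\end{equation}
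Moreover, if $f\in\C H$ is self-adjoint and not supported in $\langle y,z\rangle$, then $\mu_f([E-\eps,E+\eps])\ll_f|\log\eps|^{-2}$ uniformly in $E\in\R$.
\end{theorem}

\begin{remark}
The theorem covers the fundamental groups of all closed Nil $3$-manifolds. It makes no arithmetic assumption on the coefficients of $A$.
\end{remark}

\begin{remark}
Over $\Z\wr\Z$ the exponent $2$ is optimal by \cite[Theorem~1.1]{KV}. That theorem states that a Jacobi matrix with zero diagonal and independent, identically distributed weights $a_k$ has expected spectral mass $(\sigma^2+o(1))|\log\eps|^{-2}$ in $(-\eps,\eps)$, where $\sigma^2<\infty$ is the variance of $\log|a_k|$. The weights $3+2\cos2\pi\theta_k$, with $\theta_k$ uniform, come from an element of the group ring.
\end{remark}

Over $H$, the exponent is already attained by the adjacency operator of the standard Cayley graph,
\[
\Delta=x+x^{-1}+y+y^{-1}.
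\]
Its spectral measure is the density of states of Harper's operator, averaged over the magnetic flux. It was studied near the ends of the spectrum in \cite{BVZ,KokhasSuvorov}. We determine its behaviour at the centre.

\begin{theorem}\label{th:2}
Let $\Cat$ be Catalan's constant, and let $\Vol(4_1)$ be the hyperbolic volume of the figure-eight knot complement. As $\eps\to0$, we have
\[
\mu_\Delta([-\eps,\eps])\sim\frac{8\,\Cat^2}{21\,\zeta(3)}\,\frac1{|\log\eps|^{2}},
\qquad
F_{1+x+y}(\eps)\sim\frac{\Vol(4_1)^2}{24\,\zeta(3)}\,\frac1{|\log\eps|^{2}}.
\]
\end{theorem}

The two constants are $0.2658\dots$ and $0.1428\dots$. Although the order of magnitude is Dyson's, the mechanism is arithmetic. The mass comes from fluxes within $O(1/|\log\eps|)$ of a rational number, where the spectrum has an exponentially narrow Landau level at $0$. Levels of this kind are known from the semiclassical analysis of Harper's equation \cite{HS}. The factor $1/\zeta(3)$ results from summing over all rationals.

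\begin{remark}
By Theorems~\ref{th:1} and~\ref{th:2}, the distribution function of $\mu_\Delta$ has modulus of continuity of exact order $|\log\eps|^{-2}$. Integrating Fej\'er's kernel against $\mu_\Delta$ also gives
\[
\frac2X\int_0^X\Big(1-\frac tX\Big)\tr_H(\e^{it\Delta})\df t\sim\frac{8\,\Cat^2}{21\,\zeta(3)(\log X)^2}\qquad(X\to\infty).
\]
Thus the Schr\"odinger evolution on this graph satisfies no dispersive estimate with power decay.
\end{remark}

Our proof relies on an abelian normal subgroup with cyclic quotient, and on a concentration estimate that we can establish only for the groups of Theorem~\ref{th:1}. We expect the conclusion to be more general.

\begin{conj}
The bound \eqref{eq:main} holds for every virtually polycyclic group $\Gamma$.
\end{conj}

\subsection{Plan of the paper and sketch of the arguments}

An element of $\C H$ decomposes into quasi-periodic band matrices $T$ on $\ell^2(\Z)$, with a frequency $\beta$ and a phase $\theta$. Strong regularity results for such operators, such as \cite{GS}, concern a fixed Diophantine frequency and assume a positive Lyapunov exponent. Here we need a bound which holds at every frequency, assumes nothing on the Lyapunov exponents, and can be integrated in $\beta$ without loss.

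Let $\e^{-\tau_n}$ be the least singular value of $T$ on sequences supported in an interval of length $n$. In Theorem~\ref{th:3} we bound $\tau_n$, on average over $\theta$, by a truncated sum of the partial quotients of $\beta$. The same sum governs the size of the $q$-Pochhammer symbol on the unit circle \cite{Lubinsky,BD,AB}. The proof has two steps. First, $\tau_n$ is close to its mean. This follows by averaging over shifts, as in \cite{BG,BJ}, and reduces to an estimate for the $q$-Pochhammer symbol given in Section~\ref{sec:poch}. Second, if $\tau_n$ is close to its mean then it can only grow slowly. The reason is a gluing lemma (Lemma~\ref{lem:glue}), which is the main new ingredient: approximate solutions of $T\psi=0$ on a few overlapping intervals can be combined into one on a shorter interval. Both steps are carried out in Section~\ref{sec:band}, and Theorem~\ref{th:1} is deduced in Section~\ref{sec:th1}.

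Theorem~\ref{th:2} is proved in Section~\ref{sec:th2}. Theorem~\ref{th:3} disposes of the frequencies that are far from rationals of small denominator. For the others, the solution of $T\psi=0$ is a ratio of $q$-Pochhammer symbols whose size is given by a dilogarithm. We count the small singular values by counting the peaks of this solution, as is done for random weights in \cite{KV}.

\section*{Notation}

We write $\T=\R/\Z$, $\e(t)=\e^{2\pi it}$, $t_+=\max(t,0)$, and $\|t\|_\T$ for the distance from $t$ to $\Z$. We put
\[
\ell(t):=\log|1-\e(t)|=\log|2\sin\pi t|,\qquad(\omega;q)_n:=\prod_{j=0}^{n-1}(1-\omega q^j).
\]
A \emph{dyadic} integer is one of $1,2,4,\dotsc$. The norm $\|\cdot\|$ is the Hilbert or operator norm, and $\|\cdot\|_3$ is the $L^3$ norm on the probability space at hand. For $\beta$ irrational and $m\ge1$, we let $r(m)$ be the largest denominator of a convergent of $\beta$ not exceeding $m$, and
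\[
\Sigma_n(\beta):=\sum_{\substack{m\le n\\ m\text{ dyadic}}}\frac m{r(m)}.
\]
We always have $\Sigma_n\le 2n$. If $\beta=[c_0;c_1,c_2,\dotsc]$ and $n$ is less than the $k$-th denominator, then $\Sigma_n\le4(c_1+\dots+c_k)$.

\section{Two estimates for the $q$-Pochhammer symbol}\label{sec:poch}

\subsection{Products over an approximate period}

\begin{lemma}\label{lem:period}
Let $\beta$ be irrational and let $r$ be the denominator of a convergent of $\beta$. For $|\omega|\le1$, the function $\theta\mapsto\log|(\omega\e(\theta);\e(\beta))_r|$ has norm $O(1)$ in $L^3(\T)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume $|\omega|<1$. The function is the real part of $\Phi(\e(\theta))$, where $\Phi(\zeta)=\sum_{0\le j<r}\log(1-\omega\e(j\beta)\zeta)$ is holomorphic on the closed unit disc and vanishes at $0$.

The Denjoy--Koksma inequality \cite[VI.3]{Herman} states that $|\sum_{0\le j<r}g(\theta+j\beta)|$ is at most the total variation of $g$ whenever $\int_\T g=0$. Taking $g(\theta)=\arg(1-\omega\e(\theta))$, we obtain $|\operatorname{Im}\Phi|\le2\pi$ on the circle. The lemma follows from the boundedness of harmonic conjugation on $L^3(\T)$.
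\end{proof}

\begin{lemma}\label{lem:matrix}
Let $\beta$ and $r$ be as above. Let $M(\theta)$ be a matrix, not identically zero, whose entries are trigonometric polynomials of degree at most $D$, and put $u=\log\|M\|$. Then
\[
\Big\|\frac1r\sum_{j=0}^{r-1}u(\cdot+j\beta)-\int_\T u\Big\|_3\ll\frac Dr,
\]
with an absolute implied constant. In particular, $\|u-\int_\T u\|_3\ll D$.
\end{lemma}

\begin{proof}
The function $Q_k=\tr(M^*M)^k$ is a non-zero trigonometric polynomial of degree at most $2kD$. Factoring it, we see that $\log Q_k$ is a constant plus at most $4kD$ functions $\log|1-\omega\e(\theta)|$ with $|\omega|\le1$, each of mean zero. By Lemma~\ref{lem:period}, the bound holds for $\frac1{2k}\log Q_k$, uniformly in $k$. As $k\to\infty$, this function tends to $u$ uniformly outside the finitely many zeros of $M$. The last claim is the case $r=1$.
\end{proof}

\subsection{Products near a root of unity}

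The next lemma is a leading-order version, with an arbitrary phase, of the reciprocity formula of Bettin and Drappeau \cite[Section~2]{BD}. We prove it by their method of splitting the product into congruence classes.

\begin{lemma}\label{lem:root}
Fix a reduced fraction $p/r$, a real number $u\ne0$ and $C\ge1$. Let $L$ be large, $\delta=u/L$ and $\beta=p/r+\delta$. If $0\le k\le CL$ and $\|\theta+j\beta\|_\T\ge L^{-3}$ for $0\le j<k$, then
\[
\log|(\e(\theta);\e(\beta))_k|=\frac1{r^2\delta}\int_{r\theta}^{r\theta+kr\delta}\ell(t)\df t+O_{r,u,C}(\log L).
\]
\end{lemma}

\begin{proof}
The left-hand side is $\sum_{0\le j<k}\ell_L(\theta+j\beta)$, where $\ell_L=\max(\ell,\ell(L^{-3}))$. The function $\ell_L$ has supremum norm and total variation $O(\log L)$ on $\T$, and $\int_\T|\ell-\ell_L|\ll L^{-3}$.

For $j\equiv j_0\pmod r$ we have $\theta+j\beta\equiv\theta+j_0p/r+j\delta\pmod1$. These terms form a Riemann sum of step $r\delta$ over an interval of bounded length, so they contribute
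\[
\frac1{r\delta}\int_0^{k\delta}\ell\Big(\theta+\frac{j_0p}r+v\Big)\df v+O(\log L).
\]
We sum over $j_0$ using the identity $\sum_{j_0\bmod r}\ell(t+j_0p/r)=\ell(rt)$.
\end{proof}

\section{Small singular values of band matrices}\label{sec:band}

Let $\sigma$ be an invertible measure-preserving map of a probability space $(\Omega,\PP)$. Let $b\ge1$, and let $a_0,\dots,a_b:\Omega\to\C$ be measurable functions with
\begin{equation}\label{eq:norm}
\sum_{j=0}^b\|a_j\|_\infty\le1,\qquad w:=-\E\log|a_0|<\infty.
\end{equation}
For $\theta\in\Omega$ we define a contraction $T=T_\theta$ of $\ell^2(\Z)$ by
\begin{equation}\label{eq:T}
(T\psi)(k)=\sum_{j=0}^ba_j(\sigma^k\theta)\,\psi(k+j).
\end{equation}
Let $\rho(J)=\E\langle\1_J(|T|)\delta_0,\delta_0\rangle$ be the expected spectral measure of $|T|$.

For a non-empty finite interval $I\subset\Z$, consider the restriction $T:\ell^2(I)\to\ell^2(\Z)$. We denote its least singular value by $\e^{-\tau(I)}$. Given $L\ge1$, we let $N(I)$ be the number of its singular values that are at most $\e^{-L}$. Both $\tau(I)$ and $N(I)$ increase with $I$, and translating $I$ by $1$ amounts to replacing $\theta$ by $\sigma\theta$. We abbreviate
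\[
\tau_n=\tau([0,n)),\qquad N_n=N([0,n)),\qquad t_n=\E\,\tau_n.
\]

The restriction to $[0,n)$ is an $(n+b)\times n$ matrix $D_n$. The norm of its $k$-th exterior power is the product of its $k$ largest singular values, so
\begin{equation}\label{eq:wedge}
\tau_n=\log\|{\wedge^{n-1}D_n}\|-\log\|{\wedge^nD_n}\|.
\end{equation}
The first term is non-positive. The rows $0,\dots,n-1$ of $D_n$ form a triangular matrix with diagonal entries $a_0(\sigma^k\theta)$, which bounds $\|{\wedge^nD_n}\|$ from below. Hence
\begin{equation}\label{eq:trivial}
0\le t_n\le nw.
\end{equation}

\subsection{Counting singular values}

Suppose that we delete $g$ points from $I$, and that what remains is a union of intervals $I_i$ separated by gaps of at least $b$ points. The spaces $T\ell^2(I_i)$ are then orthogonal, so the min-max principle gives
\begin{equation}\label{eq:bracket}
\sum_iN(I_i)\le N(I)\le\sum_iN(I_i)+g.
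\end{equation}

\begin{lemma}\label{lem:count}
The limit $\nu(L)=\lim_{n\to\infty}\E N_n/n$ exists, and
\begin{gather}
\rho([0,\e^{-L}))\le\nu(L)\le\rho([0,\e^{-L}]),\label{eq:nu1}\\
\frac{\E N_n}{n+b}\le\nu(L)\le\frac{\E N_n+b}n\qquad(n\ge1),\label{eq:nu2}\\
\nu(L)\le b\sum_{n\text{ dyadic}}\frac{\PP(\tau_n\ge L)}n.\label{eq:nu3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:bracket}, adjacent intervals satisfy $N(I\cup I')\le N(I)+N(I')+b$. Thus $\E N_n+b$ is subadditive, which gives the existence of the limit and the upper bound in \eqref{eq:nu2}. The lower bound follows from \eqref{eq:bracket}, applied to intervals of length $n$ separated by gaps of length $b$.

Since $T$ is banded, the moments of the expected eigenvalue distribution of $D_n^*D_n$ converge to those of the expected spectral measure of $T^*T$. The measures therefore converge weakly, and \eqref{eq:nu1} follows.

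Finally, $N(I\cup I')=0$ unless $\tau(I\cup I')\ge L$, so that
\[
\E N_{2n}\le2\,\E N_n+b\,\PP(\tau_{2n}\ge L).
\]
We divide by $2n$ and iterate, starting from $\E N_1=\PP(\tau_1\ge L)$. This gives \eqref{eq:nu3}.
\end{proof}

\subsection{Gluing approximate solutions}

The following statement is deterministic, and uses only the band structure of $T$.

\begin{lemma}\label{lem:glue}
Let $I$ be a finite interval, let $h\ge1$ be an integer, and put $I_k=I+kh$ for $0\le k\le b+2$. If these intervals have $b$ consecutive points in common, then
\[
\min_{0\le k\le b+2}\tau(I_k)\le\max_{0\le k\le b+1}\tau(I_k\cap I_{k+1})+O_b(1).
\]
\end{lemma}

\begin{proof}
Let $\eps=\exp(-\min_k\tau(I_k))$, and choose unit vectors $\psi_k\in\ell^2(I_k)$ with $\|T\psi_k\|\le\eps$. Their span has dimension at most $b+3$. A random unit vector $v$ in this span therefore satisfies $|\langle\psi_k,v\rangle|\gg_b1$ for all $k$ with positive probability. Fixing such a $v$ and rescaling the $\psi_k$, we may assume that
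\[
\langle\psi_k,v\rangle=1,\qquad\|T\psi_k\|\ll_b\eps.
\]

Let $J=[c,c+b)$ be contained in all the $I_k$. Write $\psi^-=\psi\1_{(-\infty,c)}$, and define the linear map
\[
\Phi(\psi)=\big(\psi|_J,\langle\psi^-,v\rangle\big)\in\C^{b+1}.
\]
There are $b+2$ differences $d_k=\psi_{k+1}-\psi_k$, so there is a non-trivial relation $\sum_k\gamma_k\Phi(d_k)=0$. We normalise it so that $\max_k|\gamma_k|=\gamma_i=1$ for some $i$, and we put
\[
\chi=\psi_i-\sum_{k<i}\gamma_kd_k,\qquad\chi'=\psi_{i+1}+\sum_{k>i}\gamma_kd_k.
\]
Then $\chi'-\chi=\sum_k\gamma_kd_k$, whence $\Phi(\chi)=\Phi(\chi')$. We also have $\langle\chi,v\rangle=1$ and $\|T\chi\|+\|T\chi'\|\ll_b\eps$.

Since $\chi$ and $\chi'$ agree on $J$, there is a sequence $\psi$ equal to $\chi'$ on $(-\infty,c+b)$ and to $\chi$ on $[c,\infty)$. It has the following three properties.
\begin{itemize}
\item The vector $\chi'$ is a combination of the $\psi_k$ with $k\ge i+1$, so it vanishes to the left of $I_{i+1}$. Likewise $\chi$ vanishes to the right of $I_i$. Hence $\psi$ is supported in $I_i\cap I_{i+1}$.
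\item We have $\langle\psi,v\rangle=\langle(\chi')^-,v\rangle+\langle\chi-\chi^-,v\rangle=\langle\chi,v\rangle=1$, so $\|\psi\|\ge1$.
\item Each set $[k,k+b]$ lies in $(-\infty,c+b)$ or in $[c,\infty)$. Hence $(T\psi)(k)$ equals $(T\chi')(k)$ or $(T\chi)(k)$, and $\|T\psi\|\ll_b\eps$.
\end{itemize}
It follows that $\e^{-\tau(I_i\cap I_{i+1})}\ll_b\eps$.
\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that for each dyadic $m$ there is $\eta(m)\ge1$ such that
\begin{equation}\label{eq:sandwich}
\|(t_n-\tau_{n+m})_+\|_3+\|(\tau_n-t_{n+m})_+\|_3\le\eta(m)\qquad(1\le n\le(8b+8)m).
\end{equation}
Then, for all dyadic $n$,
\[
\|\tau_n\|_3\ll_bw+\sum_{\substack{m\le n\\ m\text{ dyadic}}}\eta(m).
\]
\end{lemma}

\begin{proof}
Put $K=4b+4$. Let $m$ be dyadic and $n\in\{Km,(K+1)m,\dots,(2K-1)m\}$. We apply Lemma~\ref{lem:glue} with $I=[0,n+2m)$ and $h=3m$. This is allowed, since the $I_k$ have $n-(3b+4)m\ge b$ consecutive points in common. We obtain
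\[
t_{n+m}-\sum_{k=0}^{b+2}\big(t_{n+m}-\tau(I_k)\big)_+\le t_n+\sum_{k=0}^{b+1}\big(\tau(I_k\cap I_{k+1})-t_n\big)_++O_b(1).
\]
The intervals $I_k$ have length $n+2m$, and the intervals $I_k\cap I_{k+1}$ have length $n-m$. By \eqref{eq:sandwich}, each summand has expectation at most $\eta(m)$. Thus $t_{n+m}\le t_n+O_b(\eta(m))$, and summing over $n$ gives
\[
t_{2Km}\le t_{Km}+O_b(\eta(m)).
\]

Now let $n$ be dyadic. We sum the last inequality over dyadic $m\le n$, and use $t_K\le Kw$ from \eqref{eq:trivial}. This bounds $t_{2n}\le t_{2Kn}$ as required. To conclude, \eqref{eq:sandwich} with $m=n$ gives $\|\tau_n\|_3\le t_{2n}+\eta(n)$.
\end{proof}

\subsection{Quasi-periodic matrices}

\begin{theorem}\label{th:3}
Let $\Omega=\T$ and $\sigma\theta=\theta+\beta$, with $\beta$ irrational. Suppose that $a_0,\dots,a_b$ are trigonometric polynomials of degree at most $d$ satisfying \eqref{eq:norm}. Then, for all dyadic $n$ and all $L\ge1$,
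\begin{gather}
\|\tau_n\|_3\ll_{b,d}w+\Sigma_n(\beta),\label{eq:tau}\\
\nu(L)\ll_{b,d}\frac{w^3}{L^3}+\Psi_L(\beta),\qquad\Psi_L(\beta):=\sum_{n\text{ dyadic}}\frac1n\min\Big(1,\frac{\Sigma_n(\beta)}L\Big)^3.\label{eq:nu}
\end{gather}
\end{theorem}

\begin{proof}
Let $m$ be dyadic and $r=r(m)$. The exterior powers in \eqref{eq:wedge} have entries of degree at most $dn$. By Lemma~\ref{lem:matrix}, for every $n\ge1$,
\begin{equation}\label{eq:avg}
\Big\|\frac1r\sum_{j=0}^{r-1}\tau_n(\cdot+j\beta)-t_n\Big\|_3\ll\frac{dn}r.
\end{equation}
For $0\le j<r$ we have $[j,n+j)\subset[0,n+m)$ and $[0,n)\subset[-j,n+m-j)$. By monotonicity,
\[
\tau_{n+m}(\theta)\ge\frac1r\sum_{j=0}^{r-1}\tau_n(\theta+j\beta),\qquad
\tau_n(\theta)\le\frac1r\sum_{j=0}^{r-1}\tau_{n+m}(\theta-j\beta).
\]
Together with \eqref{eq:avg}, this gives \eqref{eq:sandwich} with $\eta(m)\ll_{b,d}m/r(m)$. Lemma~\ref{lem:growth} now yields \eqref{eq:tau}. The bound \eqref{eq:nu} follows from \eqref{eq:nu3} and Markov's inequality.
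\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{sec:th1}

We first integrate $\Psi_L$ over the frequency. With Theorem~\ref{th:2} in view, we keep track of the contribution of
\[
\mm_R:=\{\beta\in\T:\ \|r\beta\|_\T\ge R/L\text{ for all }1\le r<R\},
\]
where $R\ge1$ is an integer. Note that $\mm_1=\T$.

\begin{lemma}\label{lem:psi}
For $L\ge1$, we have $\Psi_L(\beta)\ll L^{-1}$ for all irrational $\beta$, and
\[
\int_{\mm_R}\Psi_L(\beta)\df\beta\ll R^{-1/2}L^{-2}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\Sigma_n\le2n$. For the second, let $s\in\{\frac32,3\}$. If $r(m)=r$, then the next denominator exceeds $m$, so $\|r\beta\|_\T<1/m$. This event has measure at most $2/m$. If in addition $\beta\in\mm_R$ and $m\ge L/R$, it forces $r\ge R$. Summing over $r$, we find
\[
\int_{\mm_R}\Big(\frac m{r(m)}\Big)^s\df\beta\ll
\begin{cases}m^{s-1}&\text{for all }m,\\(m/R)^{s-1}&\text{if }m\ge L/R.\end{cases}
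\]
By Minkowski's inequality,
\[
\int_{\mm_R}\Sigma_n^s\df\beta\ll\min\Big(n,\frac{n+L}R\Big)^{s-1}.
\]
We use $\min(1,t)^3\le t^s$, with $s=3$ for $n\le L$ and $s=\frac32$ for $n>L$. With $n$ running over dyadic integers, this gives
\[
\int_{\mm_R}\Psi_L\df\beta\ll\sum_{n\le L}\frac{\min(n,L/R)^2}{nL^3}+\sum_{n>L}\frac{(n/R)^{1/2}}{nL^{3/2}}\ll\frac1{RL^2}+\frac1{R^{1/2}L^2}.\qedhere
\]
\end{proof}

In the next two subsections we prove that every non-zero $f\in\C\Gamma$, with $\Gamma=H$ or $\Gamma=\Z\wr\Z$, satisfies
\begin{equation}\label{eq:scalar}
\tr_\Gamma\1_{[0,\eps]}(|f|)\ll_f|\log\eps|^{-2}.
\end{equation}
We may assume that $\eps$ is small. Applied to $f$ and $f^*$, this bound shows in particular that $f$ is injective and has dense range.

\subsection{The Heisenberg group}

For $\alpha,\theta\in\T$, let $\pi_{\alpha,\theta}$ be the representation of $H$ on $\ell^2(\Z)$ given by
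\[
(x\psi)(k)=\psi(k+1),\qquad(y\psi)(k)=\e(\theta+k\alpha)\psi(k),\qquad z\psi=\e(\alpha)\psi.
\]
Checking on group elements, we see that
\begin{equation}\label{eq:trace}
\tr_H(g)=\int_\T\int_\T\langle\pi_{\alpha,\theta}(g)\delta_0,\delta_0\rangle\df\theta\df\alpha\qquad(g\in\C H).
\end{equation}
Comparing moments, the corresponding identity holds for spectral measures.

After multiplying $f$ by a scalar and by a power of $x$, we may write $f=\sum_{j=0}^bf_j(y,z)x^j$, where $b\ge1$, $f_0\ne0$, and the moduli of the coefficients sum to at most $1$. Then $\pi_{\alpha,\theta}(f)$ is the operator \eqref{eq:T}, with $\beta=\alpha$ and $a_j(\theta)=f_j(\e(\theta),\e(\alpha))$.

Let $c(z)\ne0$ be the leading coefficient of $f_0$ in the variable $y$. By Jensen's formula, the quantity $w=w(\alpha)$ satisfies $0\le w(\alpha)\le-\log|c(\e(\alpha))|$, so it belongs to $L^3(\T)$. We integrate \eqref{eq:nu} over $\alpha$ and apply Lemma~\ref{lem:psi} with $R=1$. This gives $\int_\T\nu(L)\df\alpha\ll_fL^{-2}$. Taking $L=|\log\eps|-1$, we deduce \eqref{eq:scalar} from \eqref{eq:nu1} and \eqref{eq:trace}.

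If $f$ is self-adjoint and not supported in $\langle y,z\rangle$, then the lowest power of $x$ occurring in $f$ is negative. Its coefficient in $f-E$ is therefore independent of $E$. The argument above is then uniform for $|E|\le\|f\|+1$, which proves the last assertion of Theorem~\ref{th:1}.

\subsection{The wreath product}

The group $\Z\wr\Z$ is generated by two elements $x,y$, subject to the commutation of all the $x^kyx^{-k}$. Let $\Omega=\T^\Z$, with Haar measure and the shift $\sigma$. For $\theta\in\Omega$, let $x$ act on $\ell^2(\Z)$ as before, and let $(y\psi)(k)=\e(\theta_k)\psi(k)$. The analogue of \eqref{eq:trace} holds. After normalisation, $f$ acts by an operator \eqref{eq:T} in which the $a_j$ are trigonometric polynomials in finitely many coordinates and $a_0\ne0$. By Jensen's formula, $w<\infty$.

The function $\tau_n$ depends on $O(n)$ coordinates. Each coordinate $\theta_k$ occurs in $O(1)$ rows of $D_n$, so the minors of $D_n$ have degree $O(1)$ in $\theta_k$. By \eqref{eq:wedge} and the last claim of Lemma~\ref{lem:matrix},
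\[
\Big\|\tau_n-\int_\T\tau_n\df\theta_k\Big\|_3\ll_f1.
\]
Revealing the coordinates one at a time, we thus write $\tau_n-t_n$ as a sum of $O(n)$ martingale differences $X_k$ with $\|X_k\|_3\ll_f1$. The inequalities of Burkholder and Minkowski give
\[
\|\tau_n-t_n\|_3\ll\Big\|\Big(\sum_kX_k^2\Big)^{1/2}\Big\|_3\le\Big(\sum_k\|X_k\|_3^2\Big)^{1/2}\ll_f\sqrt n.
\]
Since $t_n$ is non-decreasing, \eqref{eq:sandwich} holds with $\eta(m)\ll_f\sqrt m$. By Lemma~\ref{lem:growth}, $\|\tau_n\|_3\ll_f\sqrt n$ for dyadic $n$. Hence, by \eqref{eq:nu3},
\[
\nu(L)\ll_f\sum_{n\text{ dyadic}}\frac1n\min\Big(1,\frac{n^{3/2}}{L^3}\Big)\ll L^{-2},
\]
and \eqref{eq:scalar} follows from \eqref{eq:nu1}.

\subsection{Matrices}

Restriction to a subgroup of finite index turns $A$ into a matrix over that subgroup, and multiplies $F_A$ by the index. We may therefore assume that $\Gamma$ is $H$ or $\Z\wr\Z$. After adding zero rows or columns, we may also assume that $A$ is square.

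The group $\Gamma$ is orderable, so $\C\Gamma$ is a domain. It is amenable, so $\C\Gamma$ has a two-sided skew field of fractions \cite[Example~8.16]{LuckBook}. Let $k$ be the rank of $A$ over this field, and let $E_k$ be the diagonal matrix with $k$ ones followed by zeros. By Gaussian elimination and clearing of denominators, there are matrices $P,Q,P',Q'$ over $\C\Gamma$ and non-zero $f,g,g'\in\C\Gamma$ such that
\[
PAQ=fE_k,\qquad gAg'=P'E_kQ'.
\]
Since $g$ and $g'$ are injective with dense range, the second identity gives $\tr_\Gamma\1_{(0,\infty)}(|A|)\le k$.

The generalised singular numbers of $PAQ$ are at most $C=\|P\|\|Q\|$ times those of $A$ \cite[Lemma~2.5]{FK}. The first identity thus gives
\[
\tr_\Gamma\1_{(\eps,\infty)}(|A|)\ge k\tr_\Gamma\1_{(C\eps,\infty)}(|f|).
\]
Subtracting, we obtain $F_A(\eps)\le k\tr_\Gamma\1_{[0,C\eps]}(|f|)$, and \eqref{eq:main} follows from \eqref{eq:scalar}.\qed

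\section{Proof of Theorem~\ref{th:2}}\label{sec:th2}

We first bring $\Delta$ to a first-order form. The automorphism of $H$ which fixes $x$ and $z$ and sends $y$ to $yx$ transforms $\Delta$ into $(1+y)x+x^{-1}(1+y^{-1})$. This is the chiral gauge for Harper's operator \cite{WZ,JK}. In the representation $\pi_{\alpha,\theta+1/2}$ we obtain
\[
(J\psi)(k)=c_k\psi(k+1)+\overline{c_{k-1}}\,\psi(k-1),\qquad c_k=1-\e(\theta+k\alpha).
\]
The operator $J$ exchanges even and odd sites. Its block from even to odd sites is $4T$, where $T$ is the operator \eqref{eq:T} with $b=1$, frequency $\beta=2\alpha$, and
\[
a_0(\theta)=\tfrac14(1-\e(-\theta)),\qquad a_1(\theta)=\tfrac14(1-\e(\theta+\beta/2)).
\]
On the even sites we have $|J|=4|T|$. Similarly $\pi_{\beta,\theta+1/2}(1+x+y)=4T$, with $a_0(\theta)=\frac14(1-\e(\theta))$ and $a_1=\frac14$.

We put $\kappa=1$ in the first case and $\kappa=0$ in the second. In both cases $w=\log4$ and
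\begin{equation}\label{eq:ratio}
\log|a_0(\theta)/a_1(\theta)|=\ell(\theta)-\kappa\,\ell(\theta+\beta/2).
\end{equation}
We indicate the dependence on $\beta\in\R/2\Z$ by a subscript. By \eqref{eq:trace}, and since $1+x+y$ is injective, each of the two quantities in Theorem~\ref{th:2} equals $\frac12\int_0^2\rho_\beta([0,\eps/4])\df\beta$. By \eqref{eq:nu1}, it suffices to compute the limit of
\[
S(L):=\frac{L^2}2\int_0^2\nu_\beta(L)\df\beta
\]
as $L\to\infty$.

For an integer $p$, consider the $1$-periodic function
\[
W_p(\xi)=\int_0^\xi\big(\ell(t)-\kappa\,\ell(t+p/2)\big)\df t,\qquad h_p=\max W_p-\min W_p.
\]
If $\kappa=1$ and $p$ is even, then $W_p=0$. In the other cases the integrand changes sign exactly twice per period, and the classical values of the Lobachevsky function give
\begin{equation}\label{eq:h}
h_p=\begin{cases}
\displaystyle\int_{1/4}^{3/4}\log|\tan\pi t|\df t=\frac{2\Cat}\pi&(\kappa=1,\ p\text{ odd}),\\[3mm]
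\displaystyle\int_{1/6}^{5/6}\log(2\sin\pi t)\df t=\frac{\Vol(4_1)}{2\pi}&(\kappa=0).
\end{cases}
\end{equation}

\begin{lemma}\label{lem:local}
Fix a reduced fraction $p/r$ and a real number $u$ with $|u|\notin\{0,h_p/r^2\}$. Then
\[
\lim_{L\to\infty}L\,\nu_{p/r+u/L}(L)=\begin{cases}r|u|&\text{if }|u|<h_p/r^2,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

The proof is given in Section~\ref{sec:local}. We first use the lemma to complete the proof of the theorem.

Fix $R\ge2$. By \eqref{eq:nu} and Lemma~\ref{lem:psi}, the frequencies which lie in $\mm_R$ modulo $1$ contribute $O(R^{-1/2}+L^{-1})$ to $S(L)$. The other frequencies form the arcs
\[
\beta=\frac pr+\frac uL,\qquad|u|<\frac Rr,\qquad1\le r<R,\quad0\le p<2r,\quad(p,r)=1,
\]
which are disjoint for large $L$. The same two results show that $L\nu_\beta(L)\ll1$ almost everywhere. Since $h_p<1$, Lemma~\ref{lem:local} and dominated convergence show that the contribution of the arc around $p/r$ tends to
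\[
\frac12\int_{|u|<h_p/r^2}r|u|\df u=\frac{h_p^2}{2r^3}.
\]
Letting $L\to\infty$ and then $R\to\infty$, we obtain
\[
\lim_{L\to\infty}S(L)=\sum_{r\ge1}\ \sum_{\substack{0\le p<2r\\(p,r)=1}}\frac{h_p^2}{2r^3}.
\]
If $\kappa=1$, only the $\varphi(2r)$ odd values of $p$ contribute. If $\kappa=0$, all $2\varphi(r)$ values do. By \eqref{eq:h}, the limits are respectively
\[
\frac{2\Cat^2}{\pi^2}\sum_{r\ge1}\frac{\varphi(2r)}{r^3}=\frac{2\Cat^2}{\pi^2}\cdot\frac{8\,\zeta(2)}{7\,\zeta(3)}=\frac{8\,\Cat^2}{21\,\zeta(3)}
\]
and
\[
\frac{\Vol(4_1)^2}{4\pi^2}\sum_{r\ge1}\frac{\varphi(r)}{r^3}=\frac{\Vol(4_1)^2}{4\pi^2}\cdot\frac{\zeta(2)}{\zeta(3)}=\frac{\Vol(4_1)^2}{24\,\zeta(3)}.
\]
This proves Theorem~\ref{th:2}.\qed

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:local}

Put $\delta=u/L$, $\beta=p/r+\delta$ and $\Lambda=1/(r|\delta|)$. Fix a large integer $M$, and let $n=\lfloor M\Lambda\rfloor$. Implied constants may depend on $r$, $u$ and $M$.

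We call $\theta$ \emph{good} if $\theta+k\beta$ and $\theta+\beta/2+k\beta$ are at distance at least $L^{-3}$ from $\Z$ for all $-1\le k\le n$. The other phases have measure $O(L^{-2})$. Since $N_n\le n\ll L$, they contribute $O(L^{-1})$ to $\E N_n$. From now on $\theta$ is good.

Write $A_k=a_0(\theta+k\beta)$ and $B_k=a_1(\theta+k\beta)$, so that $L^{-3}\ll|A_k|,|B_k|\le1$ for $-1\le k\le n$. Define $g$ on this range by $g_0=1$ and $A_kg_k+B_kg_{k+1}=0$. By \eqref{eq:ratio} and Lemma~\ref{lem:root}, for $0\le k\le n$ we have
\begin{equation}\label{eq:g}
\log|g_k|=U(k)+O(\log L),\qquad U(t):=\frac{W_p(r\theta+tr\delta)-W_p(r\theta)}{r^2\delta}.
\end{equation}
Here we have replaced $r\beta/2=p/2+r\delta/2$ by $p/2$, which costs $O(\log L)$. The function $U$ has period $\Lambda$ and oscillation $h_pL/(r^2|u|)$, and it varies by $O(\log L)$ on intervals of bounded length. Unless it vanishes identically, it has exactly one local maximum and one local minimum per period.

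We claim that, for every interval $I\subset[0,n)$,
\begin{equation}\label{eq:depth}
\tau(I)=\max_{\substack{i,k,j\in I\\ i\le k\le j}}\big(U(k)-\max(U(i),U(j))\big)+O(\log L).
\end{equation}
Write a sequence supported in $I$ as $\psi(k)=g_k\chi_k$. Then
\begin{equation}\label{eq:diff}
(T\psi)(k)=A_kg_k(\chi_k-\chi_{k+1})=B_kg_{k+1}(\chi_{k+1}-\chi_k).
\end{equation}
For $\chi=\1_{[i,j]}$ and $i\le k\le j$, this gives $\|T\psi\|\le|g_i|+|g_j|$ and $\|\psi\|\ge|g_k|$. By \eqref{eq:g}, this proves the lower bound in \eqref{eq:depth}.

For a general $\psi$, we can recover $\chi_k$ from \eqref{eq:diff} by summing from either end of $I$. We obtain
\[
|\psi(k)|\ll nL^3\,\|T\psi\|\,\min\Big(\max_{i\in I,\,i\le k}\Big|\frac{g_k}{g_i}\Big|,\ \max_{j\in I,\,j\ge k}\Big|\frac{g_k}{g_j}\Big|\Big).
\]
Since $\|\psi\|\le\sqrt n\max_k|\psi(k)|$, the upper bound in \eqref{eq:depth} follows.

Suppose first that $|u|>h_p/r^2$. By \eqref{eq:depth} we have $\tau_n<L$ for large $L$, so $N_n=0$. Hence $\E N_n=O(L^{-1})$, and \eqref{eq:nu2} gives $\limsup L\nu_\beta(L)\le r|u|/M$.

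Suppose next that $|u|<h_p/r^2$. Delete from $[0,n)$ the integer parts of the local minima of $U$. At least $M-3$ of the remaining intervals join two consecutive minima. By \eqref{eq:depth}, each of these has $\tau\ge L$ for large $L$, so \eqref{eq:bracket} gives $N_n\ge M-3$.

Delete instead the integer parts of the local maxima, of which there are at most $M+1$. On each remaining interval, $U(k)\le\max(U(i),U(j))$ whenever $i\le k\le j$. By \eqref{eq:depth}, these intervals have $\tau=O(\log L)$, so \eqref{eq:bracket} gives $N_n\le M+1$ for large $L$.

We conclude that $|\E N_n-M|\le4$ for large $L$. By \eqref{eq:nu2}, all limit points of $L\nu_\beta(L)$ lie within $5r|u|/M$ of $r|u|$. In both cases, the lemma follows on letting $M\to\infty$.\qed

\end{document}
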